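# Separating paradigms of quantum refrigeration: A universal bound on cooling at finite hot-bath temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known universal bounds on quantum cooling are set by the spectral range of the whole refrigerator. For a machine driven by a hot bath of finite temperature, they weaken as the hot part grows and eventually allow perfect cooling. In this letter we derive a bound that does not depend on the size or spectrum of the hot part. It holds for every finite target, initial state and sequence of cycles, and belongs to a family that contains the earlier bounds. It is attainable for qubit targets, and for all other targets up to a factor independent of the cold temperature. This fixes the exact low-temperature exponent of heat-driven cooling, which counts subset sums of Gibbs weights and can be $2^{d-1}$ times the steady-state exponent for a $d$-level target. We also determine all steady states of autonomous reset machines, for targets of any dimension.

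---

How cold a quantum system can be made depends on what the refrigerator is allowed to do. A *coherent* machine draws on a source of work and may apply any unitary. An *incoherent* machine conserves energy and is powered by a hot bath. Clivaz *et al.* [1] showed that both obey one bound. If the machine has largest gap $\mathcal E_{\max}$ and the environment has inverse temperature $\beta_R$, then a $d$-level target that is initially majorized by

$$\rho^*\propto\sum_{n=0}^{d-1}e^{-n\beta_R\mathcal E_{\max}}|E_n\rangle\langle E_n|$$

remains so after any number of cycles. The qubit case goes back to [2,3], and the same spectrum limits heat-bath algorithmic cooling [4,5]. The bound has been extended to machines with memory [6]. General initial states were described in [4] by a block-merging procedure, and Mishra and Senthilkumar [7] recently expressed the coherently reachable set through a concave envelope. The asymptotic coherent problem is thus settled.

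These bounds make no use of energy conservation, and incoherent attainability is shown in [1] only for an infinitely hot bath. At finite temperature they treat the hot components as a further source of purity, and so become trivial when the hot part is large. An argument that ignores energy conservation cannot avoid this, since coherent control together with an unlimited bath reaches the ground state [8]. Bounds are known for two baths applied alternately [9], but that setting excludes the joint interaction on which absorption refrigerators rely [10,11]. Here we allow all such interactions.

*Setting.* The target $S$ has energies $0=E_0\le\dots\le E_{d-1}$, with $d\ge2$, and starts in an arbitrary state $\rho$. Any memory kept between cycles is counted as part of $S$. The machine $M$ consists of a cold part $C$ and a hot part $A$, both finite, whose largest gaps are at most $\mathcal E_C>0$ and $\mathcal E_A$. It enters each cycle in the state $\rho_M=\tau_C(\beta_R)\otimes\tau_A(\beta_H)$, where $\tau$ denotes a Gibbs state and $0\le\beta_H<\beta_R$. A cycle is the map

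$$\Lambda(\sigma)=\mathrm{Tr}_M[U(\sigma\otimes\rho_M)U^\dagger].$$

The unitary is arbitrary in a coherent cycle and commutes with $H_S+H_M$ in an incoherent one. A protocol is a finite sequence of cycles, in which both the unitary and the machine may change. We call a value attainable if protocols approach it arbitrarily closely.

We compare all states with equilibrium at a reference inverse temperature $\beta$. For incoherent protocols $\beta\ge0$ is arbitrary, and for coherent ones we take $\beta=0$. Write $\gamma=\tau_S(\beta)$ and $\omega=\tau_M(\beta)$. In both cases $U$ commutes with $\gamma\otimes\omega$, and for each machine there is a $c>0$ with

$$cg\,\omega\le\rho_M\le c\,\omega,\qquad g=e^{-|\beta_R-\beta|\mathcal E_C-|\beta-\beta_H|\mathcal E_A}.\tag{1}$$

Cooling is measured by the thermomajorization curve [12],

$$L_\sigma(x)=\max\{\mathrm{Tr}\,Q\sigma:\ 0\le Q\le\mathbb 1,\ [Q,\gamma]=0,\ \mathrm{Tr}\,Q\gamma=x\}.$$

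To evaluate it, dephase $\sigma$ between the eigenspaces of $\gamma$, diagonalise the two jointly, and order the levels by decreasing ratio $p_i/\gamma_i$ of their eigenvalues. Then $L_\sigma$ is the concave polygon through the cumulative sums of $(\gamma_i,p_i)$. It bounds the population of every energy subspace, and for $\beta=0$ it is the usual majorization curve.

*Results.* We present four theorems. The first is the bound, and the second shows how closely it can be attained. The third characterises steady states, which fall short of the bound. The fourth shows that machines made of qubits already suffice to beat every steady state.

*Universal bound on cooling.* Let $0=x_0<x_1<\dots<x_N=1$ be the distinct subset sums $\gamma(I)=\sum_{i\in I}\gamma_i$ of the target's Gibbs weights. Define

$$\ell_k=x_{k+1}-x_k,\qquad y_k=\frac{\sum_{j<k}g^j\ell_j}{\sum_{j<N}g^j\ell_j}.\tag{2}$$

Let $F$ be the least concave function on $[0,1]$ with $F(y_k)\ge L_\rho(x_k)$ for all $k$, and let $L^*$ be the polygon through the points $(x_k,F(y_k))$.

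**Theorem 1** (Universal bound). *Every state $\sigma$ that a protocol produces from $\rho$ satisfies $L_\sigma\le L^*$. In particular, if $L_\rho(x_k)\le y_k$ for all $k$, the ground-state population obeys*

$$1-p_0\ \ge\ 1-y_K=\frac{\sum_{j=K}^{N-1}g^j\ell_j}{\sum_{j=0}^{N-1}g^j\ell_j},\tag{3}$$

*where $K$ is the number of distinct subset sums smaller than $\gamma_0$.*

For $\beta=0$ the subset sums are $k/d$, and the theorem reduces to the envelope bound of [7]. Lowering $g$ to $e^{-\beta_R\mathcal E_{\max}}$, which preserves (1), and assuming $\rho\prec\rho^*$ gives the bound of [1]. The cases $\beta>0$ are new. The most useful is $\beta=\beta_H$, for which

$$g=e^{-(\beta_R-\beta_H)\mathcal E_C}\tag{4}$$

and the hot part drops out. Likewise, $\beta=\beta_R$ gives a bound independent of the cold part.

For a qubit with $\alpha=e^{-\beta_HE_1}<1$, the lengths $\ell_k$ at $\beta=\beta_H$ are proportional to $(\alpha,1-\alpha,\alpha)$, and (3) reads

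$$1-p_0\ge\frac{\alpha g^2}{\alpha+(1-\alpha)g+\alpha g^2}.\tag{5}$$

This can improve on earlier bounds even for the three-qubit refrigerator. Take $\beta_HE_1=\ln2$, $\beta_R=3\beta_H/2$, $\mathcal E_C=2E_1$, $\mathcal E_A=E_1$, and a target initially at $\beta_R$. The lower bound on $1-p_0$ is $1/(1+2^{9/2})\approx0.042$ from [1] and $1/17$ from [7]. Equation (5) gives $1/7$, and this value does not change when the hot part is enlarged.

*Proof of Theorem 1.* The function $F$ is concave with $F\le F(1)=1$, so it is nondecreasing. By (2), the slope $s_k$ of $L^*$ on $[x_k,x_{k+1}]$ is proportional to $g^k$ times the slope of $F$ on $[y_k,y_{k+1}]$. Hence $0\le s_k\le g\,s_{k-1}$. Moreover $L_\rho\le L^*$, because this holds at every $x_k$ and both curves are linear in between. Lemma 1 of Appendix A shows that no cycle can cross a polygon with such slopes, and the theorem follows by induction. ∎

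*Attaining the cooling bound.* From now on $\beta=\beta_H$, $g$ is given by (4), protocols are incoherent, and the hot part is unrestricted. Let $\Pi$ be a projector that commutes with $H_S$ and has $\mathrm{Tr}\,\Pi\gamma=x_k$, where $0<k<N$. Denote by $\epsilon_k^{\rm opt}$ the infimum of $1-\mathrm{Tr}\,\Pi\sigma$ over the outputs $\sigma$ of all protocols with cold gap at most $\mathcal E_C$. Theorem 1 bounds it below by $\epsilon_k^*=1-F(y_k)$. Let $\delta=\min_j\ell_j$.

**Theorem 2** (Incoherent attainability). *Let $\beta_H>0$. For every initial state:*

- *a qubit target with $E_1>0$ has $\epsilon_k^{\rm opt}=\epsilon_k^*$;*
- *an arbitrary target has*

$$\epsilon_k^*\le\epsilon_k^{\rm opt}\le\delta^{-1}(2/\delta)^k\,\epsilon_k^*.\tag{6}$$

*The upper bound in (6) needs at most $k+1$ cycles, all with the same cold part.*

*Proof.* One cycle can make the population of a set of levels $O(g)$ times the previous population of any set of larger Gibbs weight. The protocol passes the error through sets of weight $1-x_0>1-x_1>\dots$, gaining a factor of order $g$ at each subset sum. Appendix B constructs these cycles and proves both statements. ∎

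For a qubit, the protocol alternately inverts the populations and cools. The idea of inverting first is due to Alhambra, Lostaglio and Perry [8], who supply the inversion as work. Here heat must drive the inversion too, and the limit stays away from the ground state.

The factor in (6) can be very large, but it does not depend on $\beta_R$, $\mathcal E_C$ or $\rho$. It therefore has no effect on the exponent (see Appendix B).

**Corollary 1.** *Fix $\beta_H>0$ and a target with $E_1>0$, initially thermal at $\beta_R$. The optimal ground-state population satisfies*

$$\lim_{\beta_R\to\infty}-\frac{\ln(1-p_0^{\rm opt})}{\beta_R}=\max\{E_1,\ K\mathcal E_C\}.\tag{7}$$

A subset lighter than $\gamma_0$ cannot contain the ground state, so $2\le K\le2^{d-1}$. Equally spaced levels with $\beta_HE_1\ge\ln2$ give $K=2^{d-1}$, because each weight then exceeds the sum of all smaller ones.

Theorem 2 also covers cooling one qubit of an $n$-qubit register, the others serving as memory. For generic gaps all $2^{2^n}$ subset sums are distinct, and half of them lie below $1/2$. The error of the chosen qubit can then be made $O(g^k)$ with $k\ge2^{2^n-1}$. The corresponding power in algorithmic cooling, which has work but no hot part, is $2^{n-1}$ [4–6].

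*Separating the cooling paradigms.* We now turn to machines that do not change their operation over time. A *steady-state machine* is either one incoherent cycle repeated indefinitely, or an autonomous machine whose joint state $\Omega$ with the target obeys the reset equation

$$\dot\Omega=-i[H_S+H_M+V,\Omega]+\kappa\big(\mathrm{Tr}_M[\Omega]\otimes\rho_M-\Omega\big),\tag{8}$$

with $[V,H_S+H_M]=0$ and $\kappa>0$. In both cases we require the steady state to be unique. As in [1], the target has no direct contact with a bath.

**Theorem 3** (Steady states). *A target state $\sigma$ is the steady state of such a machine with cold gap at most $\mathcal E_C$ if and only if $[\sigma,H_S]=0$ and the eigenvalues $u_0\ge\dots\ge u_{d-1}$ of $\sigma\gamma^{-1}$ satisfy*

$$u_k\ge g\,u_{k-1},\qquad k=1,\dots,d-1.\tag{9}$$

*For $E_1>0$, the largest steady ground-state population is*

$$p_0^{\rm ss}=\frac{\gamma_0}{\gamma_0+\sum_{k=1}^{d-1}g^k\gamma_{d-k}}.\tag{10}$$

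*It is reached autonomously by adding $d-1$ hot qubits to any cold part of gap $\mathcal E_C$.*

For $d=2$, (10) is the known virtual-temperature limit [1,11]. For larger $d$, an optimal machine links the levels in the order $0,d-1,d-2,\dots,1$, whereas the max-swap protocol of [1] links them in order of energy. At $\beta_H=0$, the state $\rho^*$ with $\mathcal E_{\max}=\mathcal E_C$ satisfies (9) with equality. It is thus reached autonomously in every dimension, which was proved in [1] for qubits and left open otherwise.

*Proof.* Necessity follows by balancing the flow of population across each cut of the ordered levels, an argument adapted from Hellman and Cover's work on finite-memory hypothesis testing [13]. Sufficiency follows from an explicit interaction. Both are given in Appendix C. ∎

By (10), a steady-state machine has $1-p_0$ at least of order $g$, whatever the dimension, while a time-dependent protocol reaches order $g^K$. For a qubit, the attainable value (5) is smaller than the steady value $\alpha g/(1+\alpha g)$ for all $0<\alpha,g<1$. At finite hot-bath temperature, control over timing therefore changes the cooling limit itself.

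*Qubit machines for near-optimal cooling.* The machines behind Theorem 2 have degenerate cold parts and large hot parts. For suitable targets, the three-body swaps of the smallest refrigerator [10] are enough.

**Theorem 4** (Nested swaps). *Fix $d$, $\beta_H>0$, $\beta_R$ and $\mathcal E_C$, and let $r=g^{2^{d-2}}$. For every $E_1>0$ and $\eta>0$ there are higher levels $E_2,\dots,E_{d-1}$ such that one cold qubit and at most $d(d-1)$ hot qubits, using only three-body swaps, cool a target that is thermal at $\beta_R$ or $\beta_H$ to*

$$1-p_0\le\frac{\alpha r}{1+\alpha r}+\eta,\qquad\alpha=e^{-\beta_HE_1}.\tag{11}$$

*The spectrum and $\eta$ can be chosen so that the ratio of the right-hand sides of (11) and (3) is arbitrarily close to one.*

*Proof.* A weakly populated level can act as a shuttle between two others, which squares the bias that can be imposed on them. Each further level squares it again. Appendix D gives the induction and the comparison with (3). ∎

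The initial state $\gamma$ satisfies the hypothesis of (3), since $x_k\le y_k$. So in no dimension can (3) be improved by a constant factor, at any value of $g$. Furthermore, (10) implies $(1-p_0)/p_0\ge\alpha g^{d-1}$ in every steady state, so nested swaps beat all steady-state machines on these targets when $d\ge4$ and $\eta$ is small.

*Conclusion.* Energy conservation limits a heat-driven refrigerator however large its hot part is. The limit depends on the machine through one gap, and on the target's spectrum through the subset sums of its Gibbs weights. We have determined it exactly for qubit targets, and have found its low-temperature exponent and the steady-state limit for all targets. For a given spectrum with $d\ge3$, the time-dependent optimum is determined only up to the factor in (6). Finding the exact prefactor, and the smallest hot part that achieves the exponent (7), remain open problems.

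## Appendix A: Cooling bound

**Lemma 1.** *Let $h$ be a polygon with $h(0)=0$ and $h(1)=1$, whose slopes $s_k$ on $[x_k,x_{k+1}]$ satisfy $0\le s_k\le g\,s_{k-1}$. If $L_\sigma\le h$, then $L_{\Lambda(\sigma)}\le h$ for every cycle $\Lambda$.*

*Proof.* Each corner of $L_{\Lambda(\sigma)}$ has the form $(\mathrm{Tr}\,\Pi\gamma,\mathrm{Tr}\,\Pi\Lambda(\sigma))$ for a projector $\Pi$ commuting with $\gamma$, and its abscissa is some $x_k$. Since $h$ is concave, it suffices to show that $\mathrm{Tr}\,\Pi\Lambda(\sigma)\le h(x_k)$. The cases $k=0$ and $k=N$ are trivial.

Let $|j\rangle$ be a common eigenbasis of $\rho_M$ and $\omega$, with eigenvalues $t_j$ and $w_j$. Define

$$Q_j=\langle j|U^\dagger(\Pi\otimes\mathbb 1)U|j\rangle,\qquad\xi_j=\mathrm{Tr}\,Q_j\gamma .$$

Then $0\le Q_j\le\mathbb 1$. Both $U$ and $\Pi\otimes\mathbb 1$ commute with $\gamma\otimes\omega$, so $[Q_j,\gamma]=0$ and $\sum_jw_j\xi_j=x_k$. Writing $(z)_+=\max(z,0)$, the last identity says that

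$$\sum_jw_j(\xi_j-x_k)_+=\sum_jw_j(x_k-\xi_j)_+=:D .$$

Concavity of $h$ gives

$$h(\xi)\le h(x_k)+s_k(\xi-x_k)_+-s_{k-1}(x_k-\xi)_+ .$$

Now $\mathrm{Tr}\,Q_j\sigma\le L_\sigma(\xi_j)\le h(\xi_j)$, and $cg\,w_j\le t_j\le c\,w_j$ by (1). Therefore

$$\mathrm{Tr}\,\Pi\Lambda(\sigma)=\sum_jt_j\,\mathrm{Tr}\,Q_j\sigma\le h(x_k)+cD\,(s_k-g\,s_{k-1})\le h(x_k).\qquad∎$$

## Appendix B: Incoherent attainability

Rotations within eigenspaces of $H_S$ conserve energy and can be absorbed into a cycle. We may thus take $\Pi$ and the dephased state to be diagonal in one energy eigenbasis. All other unitaries below permute the product energy basis, so it suffices to follow populations.

The first lemma is due to Janzing *et al.* [14]. We include a proof for completeness.

**Lemma 2.** *Let a system $W$ have Gibbs weights $\Gamma_a$ at $\beta_H$, and let $G$ be a stochastic matrix with $G\Gamma=\Gamma$. Energy-conserving permutations of $W$ and a finite system thermal at $\beta_H$ induce transition matrices on $W$ arbitrarily close to $G$.*

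*Proof.* Add $n-1$ thermal copies of $W$, so that basis states are strings of $n$ letters. All strings in a class $T$ with given letter counts $n_a$ have the same energy, and a fraction $n_a/n$ of them begin with $a$.

Fix $0<\nu<1$. In each class with $n_a/n\ge(1-\nu)\Gamma_a$ for all $a$, map $\lfloor(1-\nu)|T|G_{ba}\Gamma_a\rfloor$ strings beginning with $a$ to strings beginning with $b$, for every pair $a,b$. This can be done injectively, because $\sum_bG_{ba}\Gamma_a=\Gamma_a$ and $\sum_aG_{ba}\Gamma_a=\Gamma_b$. Extend the map to a permutation of each class.

Given its first letter and its class, the input string is uniformly distributed. As $n\to\infty$, we have $n_a/n\to\Gamma_a$ and $|T|\to\infty$ in probability. The probability of $a\to b$ is thus asymptotically at least $(1-\nu)G_{ba}$. Since these probabilities sum to one over $b$, letting $\nu\to0$ proves the claim. ∎

**Lemma 3.** *Each of the following can be done to arbitrary accuracy in one cycle.*

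*(a) From any state $\sigma$, a set of levels $J$ with $0<\gamma(J)<1$ can be given population $L_\sigma(\gamma(J))$.*

*(b) Let an eigenspace of $H_C$ have Gibbs weight $w<1$ at $\beta_H$ and $t$ at $\beta_R$. If $0<\gamma(J)\le w\,\gamma(I)$, the output population of $J$ can be made*

$$p'(J)=\frac tw\,\frac{\gamma(J)}{\gamma(I)}\,p(I).\tag{12}$$

*Proof.* Part (a) is a standard consequence of thermomajorization [12] (see also [15]). Take a diagonal maximiser $Q$ for $L_\sigma(\gamma(J))$. With probability $Q_{ii}$, send level $i$ to the distribution $\gamma$ conditioned on $J$, and otherwise to $\gamma$ conditioned on the complement of $J$. This preserves $\gamma$, so Lemma 2 applies.

For (b), take $W=SC$. Let $P$ be the set of joint levels with the target in $I$ and $C$ in the chosen eigenspace, and let $R$ be the set with the target in $J$. Put $\theta=\Gamma(R)/\Gamma(P)=\gamma(J)/(w\gamma(I))\le1$. Send each level of $P$, with probability $\theta$, to $\Gamma$ conditioned on $R$. Send everything else to $\Gamma$ conditioned on the complement of $R$. This preserves $\Gamma$, so Lemma 2 applies. The actual population of $P$ is $t\,p(I)$, which gives (12). ∎

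We use cold parts with only the energies $0$ and $\mathcal E_C$. By choosing their degeneracies, the weight $w$ of either eigenspace can be placed in any open subinterval of $(0,1)$. From (4),

$$\frac tw=\frac g{1-w+gw}\ \ \text{(upper eigenspace)},\qquad\frac tw=\frac1{w+g(1-w)}\ \ \text{(lower eigenspace)}.\tag{13}$$

*Proof of Theorem 2 for a qubit.* Here $N=3$, $x_1=\gamma_1$ and $x_2=\gamma_0$. Let $v_k$ be the supremum of $L_\sigma(x_k)$ over all reachable $\sigma$, so that $v_0=0$, $v_3=1$ and $v_k\ge L_\rho(x_k)$. By Lemma 3(a), $v_1$ and $v_2$ are also the suprema of the excited and ground populations.

Apply Lemma 3(b) with $I=\{0\}$, $J=\{1\}$ and $w$ decreasing to $\alpha$. Use the upper eigenspace on a state with $p_0$ close to $1-v_1$, and the lower eigenspace on a state with $p_0$ close to $v_2$. This yields

$$1-v_2\le\frac{g\alpha}{1-\alpha+g\alpha}(1-v_1),\qquad v_1\ge\frac{\alpha}{\alpha+g(1-\alpha)}\,v_2 .$$

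These inequalities rearrange to

$$\frac{v_1}{\alpha}\ \ge\ \frac{v_2-v_1}{g(1-\alpha)}\ \ge\ \frac{1-v_2}{g^2\alpha}.$$

By (2), the polygon through the points $(y_k,v_k)$ is therefore concave. Minimality of $F$ gives $v_k\ge F(y_k)$, and Theorem 1 gives the reverse inequality. ∎

*Proof of Theorem 2 for an arbitrary target.* Put $\epsilon_j=1-L_\rho(x_j)$ and $\mu_k=\min_{j\le k}g^{k-j}\epsilon_j$. It suffices to prove

$$\delta\,\mu_k\le\epsilon_k^*\le\epsilon_k^{\rm opt}\le(2/\delta)^k\mu_k .\tag{14}$$

For the first inequality, either $\epsilon_k^*=\epsilon_k\ge\mu_k$, or $F(y_k)$ lies on a chord between two of the points $(y_i,L_\rho(x_i))$, with indices $i<k<j$. In the latter case

$$\epsilon_k^*\ge\frac{y_j-y_k}{y_j-y_i}\,\epsilon_i\ge\frac{y_{k+1}-y_k}{1-y_i}\,\epsilon_i=\frac{g^k\ell_k}{\sum_{l\ge i}g^l\ell_l}\,\epsilon_i\ge\delta\,g^{k-i}\epsilon_i\ge\delta\mu_k .$$

The second inequality is Theorem 1.

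For the third, choose sets $I_0,\dots,I_k$ with $\gamma(I_i)=1-x_i$, where $I_k$ consists of the levels outside $\Pi$. Let $j$ attain the minimum in $\mu_k$. By Lemma 3(a), the population of $I_j$ can be brought to $\epsilon_j$; for $j=0$ no cycle is needed. Choose a cold part whose upper eigenspace has $\delta/2\le1-w\le\delta$. Then $\gamma(I_{i+1})/\gamma(I_i)\le1-\delta\le w$, so Lemma 3(b) applies to each consecutive pair. By (13),

$$p'(I_{i+1})\le\frac{2g}{\delta}\,p(I_i).$$

After $k-j$ such cycles, $p(I_k)\le(2/\delta)^{k-j}\mu_k$, up to an error that Lemma 2 makes arbitrarily small. ∎

*Proof of Corollary 1.* In the initial state the ground level has the largest ratio $p_i/\gamma_i$, so $L_\rho(x)=p_0x/\gamma_0$ for $x\le\gamma_0=x_K$. Thus $\epsilon_K=1-p_0$, which is of order $e^{-\beta_RE_1}$. Also $\epsilon_0=1$, and $\epsilon_j\ge1-x_j/x_K\ge\delta$ for $j<K$. Hence

$$\min(\epsilon_K,\delta g^K)\le\mu_K\le\min(\epsilon_K,g^K),$$

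and (7) follows from (14) and (4). ∎

## Appendix C: Steady states

*Necessity.* Let $U_t=e^{-i(H_S+H_M+V)t}$. A state $\Omega$ is stationary under (8) exactly when

$$\Omega=\int_0^\infty\kappa e^{-\kappa t}\,U_t\big(\mathrm{Tr}_M[\Omega]\otimes\rho_M\big)U_t^\dagger\,dt .$$

Steady states of (8) thus correspond one-to-one to fixed states of an average of incoherent cycles. For either type of machine, $\sigma$ is then the unique fixed state of such an average $\Lambda$. Since $\Lambda$ commutes with the free evolution of $S$, uniqueness gives $[\sigma,H_S]=0$.

Let $\Lambda_0$ be the same map with $\rho_M$ replaced by $\omega$. Then $\Lambda_0(\gamma)=\gamma$, and by (1),

$$cg\,\Lambda_0(X)\le\Lambda(X)\le c\,\Lambda_0(X)\qquad\text{for all }X\ge0 .$$

In a joint eigenbasis of $\sigma$ and $H_S$, let $\Pi$ project on the levels belonging to $u_0,\dots,u_{k-1}$, and let $\bar\Pi=\mathbb 1-\Pi$. Stationarity and trace preservation give

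$$\mathrm{Tr}\,\bar\Pi\Lambda(\Pi\sigma)=\mathrm{Tr}\,\Pi\Lambda(\bar\Pi\sigma),\qquad\mathrm{Tr}\,\bar\Pi\Lambda_0(\Pi\gamma)=\mathrm{Tr}\,\Pi\Lambda_0(\bar\Pi\gamma)=:\Phi .$$

Since $\Pi\sigma\ge u_{k-1}\Pi\gamma$ and $\bar\Pi\sigma\le u_k\bar\Pi\gamma$, it follows that

$$cg\,u_{k-1}\Phi\le\mathrm{Tr}\,\bar\Pi\Lambda(\Pi\sigma)=\mathrm{Tr}\,\Pi\Lambda(\bar\Pi\sigma)\le c\,u_k\Phi .$$

If $\Phi$ were zero, both subspaces would be invariant under $\Lambda$ and each would support a fixed state, contradicting uniqueness. This proves (9).

*Sufficiency.* Let $\sigma$ satisfy the conditions, and let $|\pi_k\rangle$ be the level belonging to $u_k$. By (9), there are energies $e_k\in[0,\mathcal E_C]$ with $e^{-(\beta_R-\beta_H)e_k}=u_k/u_{k-1}$. Take a cold part with a ground state $|0\rangle$ and levels $|e_k\rangle$, not necessarily distinct. For $k=1,\dots,d-1$, add a hot qubit in which the energy of $|b_k\rangle$ minus that of $|a_k\rangle$ equals $E_{\pi_{k-1}}+e_k-E_{\pi_k}$, which may have either sign. For $\lambda>0$, the interaction

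$$V=\lambda\sum_{k=1}^{d-1}\big(|\pi_{k-1},e_k,a_k\rangle\langle\pi_k,0,b_k|+\text{h.c.}\big)\tag{15}$$

conserves energy. In $\sigma\otimes\rho_M$, the populations of two coupled states have ratio $(u_k/u_{k-1})e^{(\beta_R-\beta_H)e_k}=1$. So $\sigma\otimes\rho_M$ commutes with $V$ and is a full-rank steady state of (8).

For uniqueness we use Frigerio's theorem [16]: a full-rank steady state of a finite-dimensional Lindblad equation is unique if only multiples of the identity commute with the Hamiltonian, the jump operators and their adjoints. The reset jump operators generate all operators on $M$, so a commuting operator has the form $Y\otimes\mathbb 1$. Then $Y$ commutes with every matrix element of the Hamiltonian between machine basis states. By (15), these include multiples of all $|\pi_{k-1}\rangle\langle\pi_k|$ and their adjoints, so $Y\propto\mathbb 1$.

The sufficiency argument applies unchanged if each machine component is reset at its own rate, as in [10]. Necessity is claimed only for the machines defined in the main text.

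*Ground-state population.* List the excited levels $i_1,\dots,i_{d-1}$ by decreasing $p_i/\gamma_i$. In the full ordering, level $i_k$ either precedes the ground level or follows it by at most $k$ places. Hence (9) gives $p_{i_k}/\gamma_{i_k}\ge g^kp_0/\gamma_0$, and

$$\frac{1-p_0}{p_0}\ge\sum_{k=1}^{d-1}g^k\frac{\gamma_{i_k}}{\gamma_0}\ge\sum_{k=1}^{d-1}g^k\frac{\gamma_{d-k}}{\gamma_0}$$

by the rearrangement inequality. Equality holds for the order $0,d-1,\dots,1$ with all ratios equal to $g$. In that case every $e_k$ equals $\mathcal E_C$, so (15) uses only the lowest and highest levels of $C$. ∎

## Appendix D: Nested swaps

Write $q_i=e^{-\beta_HE_i}$. Let $R_{ab}(s)$ be the stochastic matrix that redistributes the total population of levels $a$ and $b$ in the ratio $q_a:s\,q_b$ and leaves other levels unchanged.

Let $C$ be a qubit of gap $\mathcal E_C$. For each ordered pair $a\ne b$, include a hot qubit that makes the swap $|a,\mathcal E_C,0\rangle\leftrightarrow|b,0,1\rangle$ resonant. Here $0$ and $1$ label the two hot levels in either energy order.

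**Lemma 4.** *Let $m\ge0$, $n\ge2$, $\eta>0$ and weights $q_0,\dots,q_{n-1}$ be given. One can append $m$ weights, each smaller than $\eta$ and than half of every earlier weight, such that the following holds. For every ordered pair $a\ne b$ among the first $n$ levels, some finite sequence of swaps has a transition matrix $T$ with*

$$\|Tp-R_{ab}(g^{2^m})p\|_1\le\eta$$

*for all distributions $p$ supported on the first $n$ levels.*

*Proof.* We use induction on $m$. A single swap moves population $a\to b$ and $b\to a$ with probabilities in $(0,1)$ whose ratio is $g\,q_b/q_a$. Its powers converge to $R_{ab}(g)$, which proves the case $m=0$.

Assume the claim for $m$, put $s=g^{2^m}$, and append a level $n$. On the levels $(a,n,b)$, the matrix $B=R_{nb}(s)R_{an}(s)$ fixes the vector $(q_a,s\,q_n,s^2q_b)$, and $B^2$ has strictly positive entries. So $B^l$ converges, as $l\to\infty$, to the redistribution in these proportions. Choose $q_n$ small and then $l$ large, so that for all pairs $B^l$ is within $\eta/2$ of $R_{ab}(s^2)$ on distributions supported on the first $n$ levels.

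Now apply the induction hypothesis to the $n+1$ weights with accuracy $\eta/(4l)$, and replace each of the $2l$ factors of $B^l$ by its sequence of swaps. The ideal intermediate distributions are supported on the first $n+1$ levels, and stochastic matrices do not increase the $1$-norm. The errors therefore add up to at most $\eta/2$. ∎

*Proof of Theorem 4.* Apply Lemma 4 with $n=2$, $(q_0,q_1)=(1,\alpha)$, $m=d-2$ and accuracy $\eta/3$. The appended weights sum to less than $2\eta/3$, and so does their initial population at either temperature. The sequence for the pair $(0,1)$ then gives $p_0\ge1/(1+\alpha r)-\eta$, which is (11).

To compare with (3), note that the appended weights have $2^{d-2}$ distinct subset sums. For small $\eta$, the points $x_k$ thus form four disjoint clusters of $2^{d-2}$ points, starting at $0$, $\gamma_1$, $\gamma_0$ and $\gamma_0+\gamma_1$. As $\eta\to0$ the clusters shrink to points. The three intervals between them acquire lengths proportional to $(\alpha,1-\alpha,\alpha)$, and their indices differ successively by $2^{d-2}$. Only the last lies above $\gamma_0$, so

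$$1-y_K\ \longrightarrow\ \frac{\alpha r^2}{\alpha+(1-\alpha)r+\alpha r^2}.$$

The ratio of the right-hand side of (11) to $1-y_K$ therefore tends to

$$1+\frac{\alpha(1-r)}{r(1+\alpha r)},$$

which approaches one as $E_1\to\infty$. ∎
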